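\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ov}{\overline}

\begin{document}

\title{On the number of Holt-Klee orientations of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Develin showed that almost no Holt-Klee orientation of the $n$-cube is an LP-orientation, by constructing
$2^{\Omega(2^n/\sqrt n)}$ Holt-Klee orientations. We construct $2^{2^{n-1}}$, which is optimal up to a constant
factor in the exponent. The proportion of LP-orientations is therefore $2^{-\Theta(2^n)}$. This remains true among
the orientations that are also strongly Holt-Klee, locally uniform, and induced by an oriented matroid program. We
also extend Develin's characterization of the LP-orientations of crosspolytopes to all polytopes built from points
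by joins and free sums.
\end{abstract}

\maketitle

\section{Introduction}

An orientation of the graph of a polytope $P$ is an {\em LP-orientation} if, on some polytope combinatorially
equivalent to $P$, there is a linear function that increases along every directed edge. Such an orientation records
the pivots available to the simplex method, and one would like to know how closely these orientations can be
described by combinatorial conditions.

Three conditions are necessary. The orientation is acyclic; every face has exactly one source and one sink; and, by a
theorem of Holt and Klee~\cite{HK}, every $k$-face contains $k$ internally disjoint directed paths from its source
to its sink. We call the last of these the {\em path condition}. As in~\cite{D}, an orientation with all three
properties is called {\em Holt-Klee}. The conditions are sufficient in dimension 3, by a result of Mihalisin and
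Klee~\cite{MK}, but Morris~\cite{WM} showed that they are not sufficient for the 4-cube.

Develin~\cite{D} measured their failure by counting. He proved that the $n$-cube has $2^{O(n^3)}$ LP-orientations
and $2^{\Omega(2^n/\sqrt n)}$ Holt-Klee orientations. Foniok, G\"artner, Klaus and Sprecher~\cite{FGKS} showed that
the first exponent has the right order. They also obtained the second bound for orientations with two further
properties from the theory of linear complementarity, the strong Holt-Klee property~\cite{GMR} and local
uniformity~\cite{FFGL}. To our knowledge the exponent $2^n/\sqrt n$ has not been improved, with or without these
properties. The upper bound recorded in~\cite{FGKS} is Matou\v sek's $(n+1)^{2^n}$~\cite{Ma}.

For cubes, we show that the correct exponent is $2^n$. The number $h_n$ of Holt-Klee orientations of the $n$-cube
satisfies
\[
2^{2^{n-1}}\le h_n\le 2^{3\cdot 2^n}.
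\]
The main point is the lower bound. The upper bound does not involve the path condition, and we include a proof in
order to show that the construction has the optimal order. A second construction gives $2^{2^{n-2}}$ orientations
that are strongly Holt-Klee, are locally uniform, and come from oriented matroid programs. So the order of the
exponent is unchanged even if we impose every necessary condition that follows from the oriented matroid axioms.

For crosspolytopes, Develin~\cite{D} characterized the LP-orientations, and deduced that every shelling of a cube is
a line shelling. We extend the characterization to all polytopes obtained from points by joins and free sums, and the
statement about shellings to all products of simplices.

\section{Cubes}

We first fix notation. The $n$-cube has vertex set $\{0,1\}^n$, and $x\oplus i$ is the vertex obtained from $x$ by
changing coordinate $i$. The edge joining these vertices is an {\em $i$-edge}, or an edge of {\em direction} $i$. Its
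{\em sense} is {\em up} if it points to the end with $x_i=1$, and {\em down} otherwise. We write $[i,j]$ for
$\{i,i+1,\ldots,j\}$.

A Holt-Klee orientation is {\em strongly Holt-Klee} if the path condition still holds after we reverse all edges
whose direction lies in an arbitrary given set. An orientation is {\em locally uniform} if, whenever the two edges at
the coordinatewise lowest vertex of a 2-face have the same sense, all four edges of the 2-face have that sense.

We use the following criterion from~\cite{SW}.

\begin{thm}[Szab\'o, Welzl]\label{sw}
An orientation of the cube has a unique sink in every face if and only if, for any two distinct vertices $x$ and $y$,
there is an $i$ such that $x_i\ne y_i$ and the $i$-edges at $x$ and $y$ have the same sense.
\end{thm}

The criterion is unaffected by reversing a set of directions. Hence every such reversal has a unique sink and a
unique source in every face. The criterion also says that distinct vertices differ in some direction that is incoming
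at exactly one of them.

\subsection{An upper bound}\label{upper}

\begin{lem}\label{ub}
The $n$-cube has at most $8^{2^n-1}$ Holt-Klee orientations.
\end{lem}

\begin{proof}
Take such an orientation, and order the vertices so that every edge points forward. The source of a face is then its
first vertex, and the sink is its last. By Theorem~\ref{sw}, distinct vertices have distinct sets of incoming
directions, so each $R\subseteq[1,n]$ is the set of incoming directions of exactly one vertex $v_R$.

Call a face obtained by fixing the coordinates in $R$ an {\em $R$-fibre}. The sources of the $R$-fibres are exactly
the vertices $v_S$ with $S\subseteq R$. The last of these is $v_R$. Indeed, $v_R$ is the sink of the face through it
with direction set $R$, and this face meets every $R$-fibre.

For $R\neq\emptyset$, let $p(R)$ be the proper subset $S$ of $R$ for which $v_S$ comes last. By the previous
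paragraph, $p(R)=R\setminus\{i\}$ for some $i$. The $p(R)$-fibre with source $v_{p(R)}$ is the union of two
$R$-fibres. The source of the one that does not contain $v_{p(R)}$ has the form $v_S$ with $S\subseteq R$, and it
comes after $v_{p(R)}$. So it is $v_R$. Thus $v_R$ and $v_{p(R)}$ agree in all coordinates of $p(R)$.

Let $b(R)$ be the $i$th coordinate of $v_R$. By induction on $|R|$, the functions $p$ and $b$ determine the
coordinates of $v_R$ that lie in $R$. If $j\notin R$, then Theorem~\ref{sw} forces $v_R$ and $v_{R\cup\{j\}}$ to
differ in coordinate $j$. Hence $p$ and $b$ determine every $v_R$, and therefore the orientation.

Put $N=2^n-1$. There are $2^N$ possibilities for $b$. To count the possibilities for $p$, we adapt the familiar proof
that an acyclic orientation is determined by its indegrees. Let $w(S)$ be the position of $v_S$ in our order. Among
all functions $q$ that delete one element from each nonempty set, $p$ is the unique maximizer of
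\[
\sum_{R\neq\emptyset} w(q(R))=\sum_{S\ne[1,n]} w(S)\,|q^{-1}(S)|.
\]
So no other such function has the same numbers $|p^{-1}(S)|$. These are $N$ nonnegative integers with sum $N$, which
leaves at most $\binom{2N-1}{N}\le 4^N$ possibilities for $p$.
\end{proof}

\subsection{A large class of Holt-Klee orientations}\label{km}

The construction in~\cite{D} places an edge over each vertex of an $(n-1)$-cube whose edges all point up, and leaves
free only the edges over the middle layer. This accounts for the factor $\sqrt n$. We use the Klee-Minty
cube~\cite{KM} as the base instead. The source and sink of each of its faces are adjacent, so the path condition
becomes a local matter.

For $\epsilon\in\{0,1\}^m$, let $K_\epsilon$ be the orientation of the $m$-cube in which the $i$-edge at $x$ is
outgoing if and only if $\epsilon_i+x_i+x_{i+1}+\cdots+x_m$ is even. Let $F$ be a face of positive dimension, and let
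$j$ be its largest direction. All $j$-edges of $F$ have the same sense. By induction on the dimension, $F$ is acyclic
and has a unique source $s$ and a unique sink. Changing $x_j$ exchanges incoming and outgoing in every direction
$i\le j$, so the sink is $s\oplus j$.

Now let $n\geq 2$, and write the vertices of the $n$-cube as $(x,y,z)$ with $x\in\{0,1\}^{n-2}$ and $y,z\in\{0,1\}$.
Orient the edges that change $x$ according to $K_\epsilon$. Call $x$ even or odd according to its number of 1's, and
orient the square over $x$ as follows.
\begin{itemize}
\item If $x$ is even, both $z$-edges point up, and the two $y$-edges are arbitrary.
\item If $x$ is odd, both $y$-edges point up, and the two $z$-edges are arbitrary.
\end{itemize}
For fixed $\epsilon$ this gives $4^{2^{n-2}}=2^{2^{n-1}}$ orientations. They are instances of the product
construction of Schurr and Szab\'o~\cite{SS}, which does not preserve the path condition in general.

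\begin{lem}\label{first}
All of these orientations are strongly Holt-Klee.
\end{lem}

\begin{proof}
Reversing one of the first $n-2$ directions only changes $\epsilon$. Reversing the $y$-edges and then replacing $y$
by $1-y$ gives another member of the class, and likewise for $z$. So it is enough to show that every member is
Holt-Klee.

Each square is acyclic and has a unique source and sink. Since $K_\epsilon$ is acyclic, so is the whole orientation.
Consider a face $F\times E$, where $F$ is a $d$-face of $K_\epsilon$ and $E$ is an $e$-face of the square. Let $s$
and $t$ be the source and sink of $F$. The unique source of $F\times E$ is $(s,a)$, where $a$ is the source of the
copy of $E$ over $s$. The unique sink is $(t,b)$, where $b$ is the sink of the copy over $t$.

The path condition is automatic in dimension at most 2, so assume that $d\ge1$. Then $t=s\oplus j$, where $j$ is the
largest direction of $F$. We treat the case where $s$ is even and $t$ is odd; in the other case the roles of $y$ and
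$z$ are exchanged. Write $a=(y_a,z_a)$ and $b=(y_b,z_b)$. The $z$-edges over $s$ and the $y$-edges over $t$ point up,
so $z_a\le z_b$ and $y_a\le y_b$.

For each direction $i\neq j$ of $F$, take the path
\[
(s,a)\to(s\oplus i,a)\to(s\oplus i,y_b,z_a)\to(t\oplus i,y_b,z_a)\to(t\oplus i,b)\to(t,b),
\]
omitting any step that changes nothing. It is directed because $s\oplus i$ is odd, $t\oplus i$ is even, and all
$j$-edges of $F$ have the same sense. These $d-1$ paths are internally disjoint, and their interiors avoid the face
$\{s,t\}\times E$.

It remains to find $e+1$ paths in that face, which is automatic if $e\le1$. If $e=2$, then $z_a=0$ and $y_b=1$. Write
$yz$ for $(s,y,z)$ and $\ov{yz}$ for $(t,y,z)$. The following table gives three internally disjoint paths in each
case.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|l|l|l}
a&b&&&\\ \hline
00&11& 00,\ov{00},\ov{10},\ov{11} & 00,01,\ov{01},\ov{11} & 00,10,11,\ov{11}\\
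00&10& 00,\ov{00},\ov{10} & 00,10,\ov{10} & 00,01,\ov{01},\ov{11},\ov{10}\\
10&11& 10,\ov{10},\ov{11} & 10,11,\ov{11} & 10,00,01,\ov{01},\ov{11}\\
10&10& 10,\ov{10} & 10,11,\ov{11},\ov{10} & 10,00,\ov{00},\ov{10}
\end{array}
\]
Every step leaves the source, enters the sink, passes from $s$ to $t$, raises $z$ over $s$, or raises $y$ over $t$.
So all these paths are directed.
\end{proof}

\subsection{A class with stronger properties}\label{nested}

Our second construction stays closer to those of~\cite{D} and~\cite{FGKS}. There, one direction changes its sense
along a layer of the cube. We let many directions do so, along layers with different centers.

Let $H_1\supseteq H_2\supseteq\cdots\supseteq H_n$ be sets of vertices such that each $H_i$ is closed under three
operations: changing coordinate $i$, raising a coordinate $k<i$, and lowering a coordinate $k>i$. Orient an $i$-edge
up if it lies in $H_i$, and down otherwise. We call the result a {\em nested} orientation. Its restriction to any
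face is again nested.

\begin{lem}\label{many}
For $n\ge2$, the $n$-cube has at least $2^{2^{n-2}}$ nested orientations.
\end{lem}

\begin{proof}
Put
\[
g_i(x)=\sum_{k<i}x_k+\sum_{k>i}(1-x_k)-2(i-1).
\]
Let $H_i$ consist of the vertices with $g_i>0$, together with the ends of an arbitrary set of $i$-edges on which
$g_i=0$. Raising a coordinate $k<i$ or lowering a coordinate $k>i$ increases $g_i$ by 1, so $H_i$ has the required
closure properties. Also $g_{i+1}-g_i=x_i+x_{i+1}-3\le-1$, so $H_{i+1}\subseteq H_i$. The number of edges that we may
orient freely is $\sum_{i=1}^n\binom{n-1}{2(i-1)}=2^{n-2}$.
\end{proof}

We will use the following observation repeatedly. For $i\le j$,
\begin{equation}\label{slide}
\text{if $x\in H_j$, and $y$ differs from $x$ only within $[i,j]$, then $y\in H_i$.}
\end{equation}
To see this, correct the coordinates in the order $j,j-1,\ldots,i$. Correcting coordinate $k$ keeps us in $H_k$,
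which is contained in all the earlier sets.

\begin{lem}\label{second}
Every nested orientation is strongly Holt-Klee.
\end{lem}

\begin{proof}
Let $\lambda(x)$ be the number of sets $H_i$ containing $x$, so that the $i$-edge at $x$ points up if and only if
$i\le\lambda(x)$. Suppose that distinct vertices $x,y$ with $\lambda(y)\le\lambda(x)$ violate the criterion of
Theorem~\ref{sw}. Then they differ only within $[\lambda(y)+1,\lambda(x)]$, and \eqref{slide} gives
$y\in H_{\lambda(y)+1}$, which is absurd. So every face has a unique source and sink.

Next, $\lambda$ cannot decrease along a directed edge $x\to y$. Otherwise $x\in H_i$ and $y\notin H_i$ for some $i$,
and the edge has some direction $k\ne i$. If $k<i$, then $x\in H_k$ and the edge points up. If $k>i$, then
$y\notin H_k$ and it points down. Either case contradicts the closure properties of $H_i$. On a directed cycle,
therefore, $\lambda$ would be constant, and all edges of a given direction would have the same sense. This is
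impossible, so the orientation is acyclic.

Now reverse any set of directions. Since faces are nested, it is enough to check the path condition for the whole
cube, with $n\geq 1$. Let $s$ be the new source and $t$ the new sink, and put $a=\lambda(s)$ and $b=\lambda(t)$.
Reversing all edges if necessary, we may assume that $a\le b$. We have $s_j\ne t_j$ exactly when the $j$-edges at $s$
and $t$ have the same sense. So $s$ and $t$ differ on $L=[1,a]$ and on $R=[b+1,n]$, and they agree on $[a+1,b]$. A
step that changes coordinate $j$ from $s_j$ to $t_j$ is directed forward if its edge has the same sense as the
$j$-edge at $s$. For $j\in L$ this means that the edge lies in $H_j$, and for $j\in R$ that it lies outside $H_j$. We
construct two kinds of paths.

\textit{Paths that change a coordinate $i\in[a+1,b]$.} Go from $s$ to $s\oplus i$. Change the coordinates of $R$ in
increasing order, then those of $L$ in increasing order, and finally go from $t\oplus i$ to $t$. When we change
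$j\in R$, the current vertex differs from $s\notin H_{a+1}$ only within $[a+1,j]$, so by \eqref{slide} it is outside
$H_j$. When we change $j\in L$, it differs from $t\in H_b$ only within $[j,b]$, so it is in $H_j$. Thus the path is
directed.

\textit{Paths that change only $L\cup R$.} As in~\cite{FGKS}, we use the cyclic shifts of a single order. Put
\[
L^+=\{j\in L: s_j=0\},\quad L^-=L\setminus L^+,\quad R^+=\{j\in R: s_j=1\},\quad R^-=R\setminus R^+ .
\]
Arrange $L\cup R$ on a circle: first $L^+$ increasing, then $L^-$ decreasing, then $R^-$ decreasing, then $R^+$
increasing. For each starting point on the circle, change the coordinates in this cyclic order.

Consider the step at which one of these paths changes $j$. Let $A$ be the set of coordinates changed earlier, and $B$
the set changed later. The current vertex is obtained from $s$ by changing $A$, and from $t$ by changing
$B\cup\{j\}$. We claim that the step is directed forward if
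\begin{align*}
B\subseteq L^-\cup R^-\cup[j,a]\quad&\text{or}\quad A\subseteq L^+\cup R^+\cup[j,a] &&(j\in L),\\
B\subseteq L^+\cup R^+\cup[b+1,j]\quad&\text{or}\quad A\subseteq L^-\cup R^-\cup[b+1,j] &&(j\in R).
\end{align*}
Start from $t$ if the condition on $B$ holds, and from $s$ otherwise. If $j\in L$, the starting vertex is in $H_a$.
We first make the changes within $[j,a]$, after which we are in $H_j$ by \eqref{slide}. Each remaining change raises
a coordinate below $j$ or lowers one above $j$, so we stay in $H_j$. If $j\in R$, the starting vertex is outside
$H_{b+1}$. After the changes within $[b+1,j]$ we are outside $H_j$ by \eqref{slide}. Each remaining change lowers a
coordinate below $j$ or raises one above $j$, so we stay outside $H_j$. This proves the claim.

Read the circle starting just after $j$. According to the position of $j$, we see
\[
\renewcommand{\arraystretch}{1.3}
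\begin{array}{lr@{\;\;\big|\;\;}l}
j\in L^+:& L^+_{>j},\ L^-,\ R^- & R^+,\ L^+_{<j}\\
j\in L^-:& L^-_{<j},\ R^- & R^+,\ L^+,\ L^-_{>j}\\
j\in R^-:& R^-_{<j},\ R^+,\ L^+ & L^-,\ R^-_{>j}\\
j\in R^+:& R^+_{>j},\ L^+ & L^-,\ R^-,\ R^+_{<j}
\end{array}
\]
where a subscript selects the elements larger or smaller than $j$. The set $B$ is an initial segment of this list,
and $A$ is the rest. So either $B$ lies to the left of the bar or $A$ lies to its right. In both cases the claim
applies, and so the path is directed.

We have $n$ paths in all. An interior vertex of a path of the first kind differs from $s$ in exactly one coordinate
of $[a+1,b]$, which identifies the path. An interior vertex of a path of the second kind differs from $s$ on a
nonempty proper arc of the circle, whose first element identifies the path. Hence the paths are internally disjoint.
\end{proof}

We turn to oriented matroids. Given a polytope $Q$, consider the arrangement of linear hyperplanes parallel to its
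facets. By a {\em ray} we mean one half of a one-dimensional flat of this arrangement; in particular, each edge of
$Q$ gives two opposite rays. Call an assignment of signs $\pm$ to the rays {\em pseudolinear} if, on each
two-dimensional flat, it agrees with the sign of some linear function. By a theorem of Las
Vergnas~\cite[Theorem 7.1.8]{OM}, these assignments are exactly the generic single-element extensions of the oriented
matroid of the arrangement. They play the role of objective functions in oriented matroid
programming~\cite[Chapter 10]{OM}. Directing each edge of $Q$ along its positive ray gives what we call a
{\em pseudolinear orientation}. Every LP-orientation is pseudolinear.

\begin{lem}\label{third}
For $n\geq2$, every nested orientation is locally uniform and pseudolinear.
\end{lem}

\begin{proof}
Consider a 2-face with lowest vertex $x$ and directions $i<j$. The closure properties and \eqref{slide} give
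\begin{equation}\label{chain}
x\in H_j\ \Longrightarrow\ x\oplus i\in H_j\ \Longrightarrow\ x\oplus j\in H_i\ \Longrightarrow\ x\in H_i .
\end{equation}
Each of these four statements says that one edge of the face points up, and the first and last concern the edges at
$x$. Local uniformity follows.

Let $e_0,\ldots,e_n$ be the standard basis of $\RR^{n+1}$, and put
\[
Q=\{u\in\RR^{n+1}: u_0+\cdots+u_n=1,\ \ 0\le u_k\le u_0\text{ for }1\le k\le n\}.
\]
This is a section of the cone over a cube, so it is a combinatorial $n$-cube. We identify $x\in\{0,1\}^n$ with the
vertex $w(x)/c(x)$, where $w(x)=e_0+\sum_{x_k=0}e_k$ and $c(x)$ is the sum of the coordinates of $w(x)$. The $i$-edge
with upper end $x$, traversed downward, is a positive multiple of $c(x)e_i-w(x)$. In particular, no two edges are
parallel, and none is parallel to the hyperplane $u_0=0$.

The arrangement consists of the hyperplanes $u_k=0$ and $u_k=u_0$, for $1\le k\le n$, in the space
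$u_0+\cdots+u_n=0$. An intersection that uses at most one of them for each $k$ is the direction space of a face of
$Q$. Any other intersection is cut out by setting $u_0$ and some other coordinates to 0. So each ray either comes
from an edge or is spanned by a vector $e_j-e_i$ with $i,j\ge1$. We give the rays of the first type the signs
prescribed by our orientation, and we give $e_j-e_i$ the sign of $j-i$.

On a two-dimensional flat inside $u_0=0$, these are the signs of $\sum_k ku_k$. Any other two-dimensional flat
belongs to a 2-face, say with lowest vertex $x$, highest vertex $x'$, and directions $i<j$. Put
\[
\alpha=c(x')e_i-w(x'),\qquad \beta=c(x')e_j-w(x'),\qquad \delta=e_i-e_j=(\alpha-\beta)/c(x').
\]
Up to sign, every ray of the flat is spanned by one of the vectors
\[
\delta,\quad \alpha+\delta,\quad \alpha,\quad \beta,\quad \beta-\delta,\quad -\delta,
\]
which occur in this order along a half turn. The first is negative and the last is positive. The middle four are the
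downward directions of the edges of the face. They are negative exactly when $x\in H_i$, $x\oplus j\in H_i$,
$x\oplus i\in H_j$ and $x\in H_j$, respectively. By \eqref{chain}, the sign changes exactly once along the list, so
it is the sign of a linear function on the flat.
\end{proof}

\subsection{Main Result}

\begin{thm}\label{main}
For all $n\ge2$, the number $h_n$ of Holt-Klee orientations of the $n$-cube satisfies
\[
2^{2^{n-1}}\le h_n\le 8^{2^n-1}.
\]
At least $2^{2^{n-1}}$ of these orientations are strongly Holt-Klee, and at least $2^{2^{n-2}}$ are simultaneously
strongly Holt-Klee, locally uniform and pseudolinear. Each of the three classes has size $2^{\Theta(2^n)}$, and in
each the proportion of LP-orientations is $2^{-\Theta(2^n)}$.
\end{thm}

\begin{proof}
The bounds are Lemmas~\ref{ub} through~\ref{third}. Each class contains the orientation with all edges pointing up,
which is an LP-orientation. By~\cite{D}, each contains only $2^{O(n^3)}$ LP-orientations.
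\end{proof}

Develin observed that almost no Holt-Klee orientation of the product $P\times I^n$ of a fixed polytope with a large
cube is an LP-orientation. Here too we obtain the order of the exponent.

\begin{cor}
For any fixed polytope $P$, the polytope $P\times I^n$ has $2^{\Theta(2^n)}$ Holt-Klee orientations, and the
proportion of LP-orientations among them is $2^{-\Theta(2^n)}$.
\end{cor}

\begin{proof}
We may assume that $P$ is not a point. The edges of $P\times I^n$ are covered by a fixed number of faces that are
$(n+1)$-cubes, one for each edge of $P$. So there are $2^{O(2^n)}$ Holt-Klee orientations and $2^{O(n^3)}$
LP-orientations.

For the lower bound it is enough to show that the product of two Holt-Klee orientations is Holt-Klee. Only the path
condition needs proof. Take a face $F\times G$ whose factors have dimensions $p,q\geq 1$. Choose systems of disjoint
paths $A_1,\ldots,A_p$ in $F$ and $B_1,\ldots,B_q$ in $G$, numbered so that only $A_1$ and $B_1$ can be single edges.
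We get two paths in $F\times G$ by following $A_1$ and then $B_1$, or $B_1$ and then $A_1$. For each $i\ge2$, follow
the first edge of $A_i$, then all of $B_1$, then the rest of $A_i$. For each $j\ge2$, follow the first edge of $B_j$,
then all of $A_1$, then the rest of $B_j$. These $p+q$ paths are internally disjoint.
\end{proof}

Two questions remain. We have placed $2^{-n}\log_2h_n$ between $1/2$ and $3$, but we do not know whether it
converges. Also, the upper bound uses acyclicity. If directed cycles are allowed, as they are for the Holt-Klee unique
sink orientations of~\cite{FGKS}, our lower bound still applies, but we do not know whether it has the right order.

\section{Crosspolytopes and their relatives}

The {\em join} $P*Q$ is the convex hull of copies of $P$ and $Q$ in skew affine subspaces. It has $P$ and $Q$ as
proper faces. If $P$ and $Q$ have positive dimension, their {\em free sum} $P\oplus Q$ is the convex hull of copies
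whose affine hulls meet in a single point, relatively interior to both. Its proper faces are the joins of a proper
face of $P$ with a proper face of $Q$, where either face may be empty. In particular, every vertex of $P$ is adjacent
to every vertex of $Q$. Both operations are commutative and associative on combinatorial types.

Suppose that $P$ is built from points by these operations. For example, simplices are joins of points, and
crosspolytopes are free sums of segments. By associativity, we can write $P$ as an expression in which each term of a
free sum is a join, and each term of a join is a point or a free sum.

\begin{thm}\label{sums}
An acyclic orientation of such a polytope $P$ is an LP-orientation if and only if, for no free sum
$Q_1\oplus\cdots\oplus Q_m$ in the expression, the terms can be split into two nonempty groups so that all edges
between the groups point from the first group to the second. In that case, every injective real function $h$ on the
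vertices that increases along the directed edges extends to an affine function on some realization of $P$.
\end{thm}

For a free sum of segments this characterization is Develin's~\cite{D}, and our proof of sufficiency follows his
induction. Polytopes with few vertices have been studied by Mihalisin~\cite{Mi}, and other classes whose
LP-orientations can be characterized by Aoshima, Miyata and Moriyama~\cite{AMM}. Our class includes the $d$-polytopes
with $d+2$ vertices, for which we claim no novelty.

\subsection{Proof of Theorem~\ref{sums}}

Each free sum $S$ in the expression is a face of $P$. This follows by working inward from the outermost operation: a
term of a join is a proper face of that join, and hence a face of the free sum, if any, of which the join is a term.

Suppose that a linear function $f$ on some realization induces an orientation with a forbidden splitting
$S=Q'\oplus Q''$. Every vertex of $Q'$ is adjacent to every vertex of $Q''$, so there is a number $c$ with $f<c$ on
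the vertices of $Q'$ and $f>c$ on those of $Q''$. By Euler's relation, the sum of $(-1)^{\dim G}$ over all nonempty
faces $G$ of the polytope $S\cap\{f\le c\}$ is 1. Each face $F$ of $S$ that crosses the hyperplane $f=c$ contributes
two faces, $F\cap\{f\le c\}$ and $F\cap\{f=c\}$, and their terms cancel. The remaining faces are the faces of $S$ on
which $f<c$. Combinatorially these are the nonempty proper faces of $Q'$, so their terms sum to
$1-(-1)^{\dim Q'}$. This is not 1, and so the condition is necessary.

Conversely, suppose that the condition holds, and fix $h$. We show by induction that each subexpression has a
realization on which $h$ extends to an affine function. This is clear for a point. It is also clear for a join, since
affine functions on skew subspaces have a common extension.

For a free sum, number the terms in increasing order of the minimum of $h$. Suppose that we have realized
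$T=Q_1\oplus\cdots\oplus Q_r$, where $1\le r<m$, and also $Q_{r+1}$. Then
\[
\min_T h<\min_{Q_{r+1}}h<\max_T h,
\]
since otherwise the first $r$ terms would give a forbidden splitting. So there are relative interior points of $T$
and of $Q_{r+1}$ at which the two affine functions take the same value. Translate these points to the origin, and
place the two polytopes in complementary subspaces. Their convex hull realizes $T\oplus Q_{r+1}$. The two affine
functions agree at the origin, so they have a common extension. This completes the induction. \qed

\subsection{Shellings}

\begin{cor}
Every shelling of a product of simplices is a line shelling of some realization.
\end{cor}

\begin{proof}
The facets of the product are the vertices of the polar free sum of simplices. Let $h$ give the position of each
facet in the shelling, and orient the graph of the free sum by $h$. A forbidden splitting would express the product
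as $P'\times P''$, with a proper initial segment of the shelling having union $\partial P'\times P''$. This set is
not contractible, whereas the union of any nonempty proper initial segment of a shelling of a polytope is. By
Theorem~\ref{sums}, the order given by $h$ is therefore induced by a linear function on a realization of the free
sum. Under polarity, with the origin at a generic interior point, such an order becomes a line shelling.
\end{proof}

\end{document}
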